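\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{OBS}[THM]{Observation}
\newtheorem{QUE}[THM]{Question}
\newtheorem*{GS}{The Gy\'arf\'as--Sumner conjecture}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\st}{\mathord{\triangleright}}
\newcommand{\en}{\mathord{\triangleleft}}

\title{Finite Heroic Sets of Tournaments\\ Have No Finite Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $\cH$ of tournaments is \emph{heroic} if the tournaments with no subtournament in $\cH$ have bounded chromatic number. Berger et al.\ determined the heroic sets of size one. Kim and Kim, in search of a tournament version of the Gy\'arf\'as--Sumner conjecture, found three classes that every finite heroic set must meet. We prove that no finite list of classes characterizes the finite heroic sets in this way, because minimal heroic sets can be arbitrarily large. We also prove that it is PSPACE-hard to decide whether a finite set of tournaments is heroic, even when the set consists of a fixed finite set together with forest tournaments.
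\end{abstract}

\section{Introduction}

Graphs and tournaments are finite throughout. Suppose that excluding a finite set of graphs as induced subgraphs bounds the chromatic number. Then the set includes a complete graph and, by a theorem of Erd\H{o}s~\cite{erdos}, a forest. Gy\'arf\'as~\cite{gyarfas} and Sumner~\cite{sumner} proposed that these are the only requirements.

\begin{GS}
Excluding any one complete graph and any one forest as induced subgraphs bounds the chromatic number.
\end{GS}

This paper is about the corresponding problem for tournaments. The \emph{chromatic number} $\chi(T)$ of a tournament $T$ is the least number of transitive sets that partition $V(T)$. We say that $T$ \emph{contains} $H$ if some subtournament of $T$ is isomorphic to $H$, and that $T$ is \emph{$\cH$-free} if it contains no member of $\cH$. The notation $X\Rightarrow Y$ means that all arcs between $X$ and $Y$ go from $X$ to $Y$.

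\begin{DEF}
A set $\cH$ of tournaments is \emph{heroic} if $\chi$ is bounded on the $\cH$-free tournaments. A heroic set is \emph{minimal} if none of its proper subsets is heroic.
\end{DEF}

An \emph{ordered graph} $\Gamma$ is a graph with a linear order on its vertices. It defines a tournament $T(\Gamma)$: for $x<y$, the arc goes from $y$ to $x$ if $xy\in E(\Gamma)$, and from $x$ to $y$ otherwise. We call $\Gamma$ a \emph{backedge graph} of $T(\Gamma)$. A transitive set of $T(\Gamma)$ induces a comparability graph in $\Gamma$, which gives the following inequalities~\cite{NSS}:
\begin{equation}\label{eq:chi}
\chi(T(\Gamma))\le \chi(\Gamma)\le \omega(\Gamma)\,\chi(T(\Gamma)).
\end{equation}
The \emph{clique number} of a tournament is the least clique number of its backedge graphs~\cite{AACL}.

\subsection{Classes meeting every finite heroic set}

Berger et al.~\cite{hero} proved that $\{H\}$ is heroic exactly when $H$ contains none of five explicit tournaments. Kim and Kim~\cite{KK} took up larger sets. They proved the following analogue of the two necessary conditions for graphs, and used it to restrict the heroic pairs.

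\begin{THM}[Kim and Kim~\cite{KK}]
Every finite heroic set meets each of the three classes $\mathcal A$, $\mathcal D$ and $\mathcal F$.
\end{THM}

Here $\mathcal A$ and $\mathcal D$ consist of the subtournaments of two recursively defined sequences, and $\mathcal F$ is the class of \emph{forest tournaments}. We need only one fact about these classes: $T(\Gamma)$ is a forest tournament whenever every component of $\Gamma$ is an increasing path.

Crew, Fan, Koerts, Moore and Spirkl~\cite{crew} showed that excluding $\cH$ bounds the clique number exactly when $\cH$ meets both $\mathcal A$ and $\mathcal D$. They point out that the problem for the chromatic number is unresolved. Aubian and Coulomb~\cite{AC} found new obstructions of bounded clique number, disproving a conjecture of Aboulker, Aubian, Charbit and Lopes~\cite{AACL}. One might hope to complete the list $\mathcal A,\mathcal D,\mathcal F$ by adding a few more classes. Our first theorem shows that this is impossible.

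\begin{THM}\label{thm:nolist}
There are finite minimal heroic sets of arbitrarily large size. Consequently, there is no finite list $\mathcal C_1,\dots,\mathcal C_m$ of classes of tournaments such that a finite set is heroic if and only if it meets every $\mathcal C_i$.
\end{THM}

\subsection{Recognizing heroic sets}

Theorem~\ref{thm:nolist} leaves room for other kinds of characterization, such as a recursive construction of all heroic sets or an infinite list of simply described obstructions. Our second theorem applies to these as well.

\begin{THM}\label{thm:hard}
Deciding whether a given finite set of tournaments is heroic is \textup{PSPACE}-hard. More precisely, there is a fixed finite set $\cH_0$ such that it is \textup{PSPACE}-hard to decide, given a finite set $\cW$ of forest tournaments, whether $\cH_0\cup\cW$ is heroic.
\end{THM}

Thus, unless $\mathrm{NP}=\mathrm{PSPACE}$, neither being heroic nor being non-heroic has certificates that can be checked in polynomial time. In contrast, the criteria of Berger et al., of Crew et al.\ and of the Gy\'arf\'as--Sumner conjecture are each met by exhibiting a simple structure. The $\cH_0$-free tournaments have bounded clique number. Hence it is also PSPACE-hard to decide whether the $\cH$-free tournaments form a $\chi$-bounded class in the sense of~\cite{AACL}.

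\subsection{Heroic sets from words}

Both theorems come from one construction. Let $\Sigma$ be a finite alphabet with at least three letters, two of which are called $\st$ and $\en$. A word over $\Sigma$ is \emph{complete} if it begins with $\st$ and ends with $\en$. A \emph{rule} is a triple $(a,b,n)$ with $a,b\in\Sigma$ and $n\ge1$. A word $w$ \emph{obeys} a set $\Phi$ of rules if there are no $(a,b,n)\in\Phi$ and $p$ with $w_p=a$ and $w_{p+n}=b$.

\begin{THM}\label{thm:words}
For every such $\Sigma$ there are a finite set $\cH_0$ of tournaments and, for each rule $(a,b,n)$, a set $\cW(a,b,n)$ of at most eight forest tournaments, computable in time polynomial in $n$, with the following property. Let $\Phi$ be a finite set of rules, and put
\[
\cH(\Phi)=\cH_0\cup\bigcup_{(a,b,n)\in\Phi}\cW(a,b,n).
\]
\begin{itemize}
\item[(a)] If some complete word obeys $\Phi$, then $\cH(\Phi)$ is not heroic.
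\item[(b)] If only finitely many words beginning with $\st$ obey $\Phi$, and none of them is complete, then $\cH(\Phi)$ is heroic.
\end{itemize}
\end{THM}

The difficulty is that a tournament seems to have no room for a word. Labels on vertices are lost on passing to a colour class, and any extra backedges add to the chromatic number. We therefore store the word in the \emph{order} of a shift graph. Two increasing paths that have split apart exchange places in a pattern that spells out the word. Two paths that are going to merge exchange places periodically and act as a ruler. A fixed finite set of excluded tournaments forces this behaviour in every tournament of large chromatic number.

Shift graphs go back to Erd\H{o}s and Hajnal~\cite{EH}, and were used as obstructions for ordered graphs by Axenovich, Rollin and Ueckerdt~\cite{ARU}. Lexicographic orders with signs are familiar from canonical Ramsey theory~\cite{NPRV}. Fixing the order of two vertices by placing a gadget between them is an idea found in~\cite{AC}. The reduction from machines to words is of a standard kind; compare~\cite{BBGR}. We rely on two recent results, one from~\cite{GKL} and one from~\cite{crew}, which are stated as Theorems~\ref{thm:GKL} and~\ref{thm:crew}.

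Sections~\ref{sec:shift} and~\ref{sec:read} develop the construction. We prove Theorem~\ref{thm:words} in section~\ref{sec:proof}, and deduce Theorems~\ref{thm:nolist} and~\ref{thm:hard} in section~\ref{sec:final}. We obtain no upper bound on the complexity, and the following remains open.

\begin{QUE}
Is it decidable whether a finite set of tournaments is heroic?
\end{QUE}

\section{Tournaments with unbounded chromatic number}\label{sec:shift}

Call an ordered graph a \emph{base} if it has no vertices $v_1<\dots<v_5$ such that $v_1v_3$, $v_3v_5$ and $v_2v_4$ are all edges.

\begin{THM}[Gishboliner, Kravtsov and Li~\cite{GKL}]\label{thm:GKL}
There are bases with arbitrarily large chromatic number.
\end{THM}

According to~\cite{GKL}, this was also shown independently by Bria\'nski, Davies, Galewski and Walczak.

From now on, we identify $\Sigma$ with $\{1,\dots,s\}$, where $s\ge3$, and put
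\[
\rho=2s+2,\qquad B=2\rho+2=4s+6.
\]

\noindent{\bf Construction of $S(w,G)$.}
Let $w=w_1\cdots w_M$ be a complete word and let $G$ be a base. Put
\[
k=(M+1)B-1,\qquad d_p=(M+1-p)B\quad(1\le p\le M).
\]
Call an integer \emph{quiet} if it equals $d_p$ or $d_p-2w_p$ for some $p$. Quiet integers are positive and even, and two that come from different values of $p$ differ by more than $2s$. Define signs $\sigma_{-k},\dots,\sigma_k\in\{1,-1\}$ by $\sigma_0=1$ and, for $-k<i\le k$,
\[
\sigma_i\ne\sigma_{i-1}\iff
\begin{cases}
B\text{ divides }i,&\text{if }i\le0,\\
i\text{ is not quiet},&\text{if }i>0.
\end{cases}
\]

The vertices of $S(w,G)$ are the increasing paths $x=(x_{-k},\dots,x_k)$ of $G$. We call $x_0$ the \emph{centre} of $x$. If $y_i=x_{i+1}$ for $-k\le i<k$, then $y$ is a \emph{successor} of $x$ and $x$ is a \emph{predecessor} of $y$. These pairs are the edges. To compare distinct vertices $x$ and $y$, take the first $i$ in the list
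\[
0,\ 1,\ -1,\ 2,\ -2,\ \dots,\ k,\ -k
\]
with $x_i\ne y_i$. Order $x,y$ as $x_i,y_i$ are ordered if $\sigma_i=1$, and the opposite way if $\sigma_i=-1$.

\medskip
The following properties are immediate from the definition.
\begin{itemize}
\item[(S1)] A vertex with a smaller centre comes earlier, and adjacent vertices have different centres. The later neighbours of $x$ are its successors, and they all have centre $x_1$. The earlier neighbours are its predecessors, and they all have centre $x_{-1}$. In particular, $S(w,G)$ is triangle-free.
\item[(S2)] Two vertices with a common successor have the same successors. Two vertices with a common predecessor have the same predecessors.
\end{itemize}

\begin{PROP}\label{prop:large}
For each complete word $w$, the tournaments $T(S(w,G))$ have unbounded chromatic number as $G$ ranges over the bases.
\end{PROP}
\begin{proof}
We use the standard argument for arc graphs~\cite{HE}. Let $G_j$ be the graph on the increasing paths of $G$ with $j$ edges, where two paths are adjacent if they are the initial and final parts of an increasing path with $j+1$ edges. Given a colouring of $G_{j+1}$, assign to each vertex of $G_j$ the set of colours of the paths that begin with it. This is a proper colouring, so $\chi(G_j)\le2^{\chi(G_{j+1})}$. Since $G_0=G$ and $G_{2k}$ is the underlying graph of $S(w,G)$, the result follows from Theorem~\ref{thm:GKL}, (S1) and~\eqref{eq:chi}.
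\end{proof}

An embedding of tournaments need not respect any vertex order. The next two lemmas let us recover the order.

\begin{LEM}\label{lem:pin}
In $T(S(w,G))$, let $C_1,C_2$ be cyclic triangles and let $x,y$ be vertices, all disjoint, with $C_1\Rightarrow C_2$ and $x\Rightarrow C_1\cup C_2\Rightarrow y$. Then $x<y$.
\end{LEM}
\begin{proof}
Suppose that $y<x$. The vertices of $C_i$ before $x$ are predecessors of $x$, so they form a stable set and hence a transitive set. Therefore some $b_i\in C_i$ comes after $x$. Similarly, some $a_i\in C_i$ comes before $y$. Thus $a_1,a_2$ are predecessors of $x$, and $b_1,b_2$ are successors of $y$.

Since $C_1\Rightarrow C_2$, the vertex $b_1$ is a successor of $a_2$, and $a_1$ is not adjacent to $b_2$. But (S2) shows first that $b_1$ is a successor of $a_1$, and then that $a_1$ is a predecessor of $b_2$. This is a contradiction.
\end{proof}

A \emph{celled graph} is an ordered graph $X$ with a partition into nonempty stable intervals, called \emph{cells}. A \emph{pad} is the ordered graph on $1<\dots<15$ with edges $\{3i-2,3i\}$ for $1\le i\le5$. Its tournament consists of five cyclic triangles $C_1,\dots,C_5$ with $C_i\Rightarrow C_j$ for $i<j$. Insert a pad between every two consecutive cells of $X$, adding no other edges, and let $X^+$ be the tournament of the resulting ordered graph. It has at most $16|X|$ vertices.

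\begin{LEM}\label{lem:rigid}
Let $X$ be a celled graph, let $\phi$ be an embedding of $X^+$ in $T(S(w,G))$, and let $x<y$ be vertices of $X$.
\begin{itemize}
\item[(i)] If $x,y$ are in different cells, then the centre of $\phi(x)$ is smaller than the centre of $\phi(y)$. Moreover, $\phi(x),\phi(y)$ are adjacent if and only if $x,y$ are.
\item[(ii)] If $x,y$ are in the same cell, and both have later neighbours in $X$ or both have earlier neighbours in $X$, then $\phi(x)<\phi(y)$.
\item[(iii)] If $\phi(x),\phi(y)$ have the same centre, then $x,y$ are in the same cell and $\phi(x)<\phi(y)$.
\end{itemize}
\end{LEM}
\begin{proof}
For (i), take a pad $C_1,\dots,C_5$ between $x$ and $y$. By Lemma~\ref{lem:pin}, all of $\phi(C_3)$ lies between $\phi(x)$ and $\phi(y)$, with $\phi(x)$ first. Since $\phi(C_3)$ is not stable, it has two different centres. This proves the statement about centres. Both the order of $x,y$ and the arc between them are preserved, so their adjacency is preserved.

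If $x,y$ are in the same cell, the arc goes from $x$ to $y$. So either $\phi(x)<\phi(y)$, or $\phi(x)$ is a successor of $\phi(y)$. Together with (i) and (S1), this proves (iii).

For (ii), suppose that $\phi(x)$ is a successor of $\phi(y)$. If $y$ has a later neighbour $z$, then $\phi(z)$ and $\phi(x)$ have the same centre. If $x$ has an earlier neighbour $z$, then $\phi(z)$ and $\phi(y)$ have the same centre. Both contradict (i), since $z$ is in another cell.
\end{proof}

\section{Reading a word from three paths}\label{sec:read}

A \emph{track} in an ordered graph is an increasing path $(u(t):t\in J)$ indexed by an interval $J$ of integers, which we call \emph{times}. Two tracks \emph{swap at $t$} if their vertices at time $t$ and their vertices at time $t+1$ are in opposite orders.

\begin{DEF}\label{def:show}
Let $a\in\Sigma$ and $R\in\{\rho,\rho+1\}$. Let $u,\ell,r$ be tracks with three distinct vertices at each time in $[t-R,t+R]$. They \emph{show $a$ at $t$ with radius $R$} if their restrictions to this interval satisfy the following.
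\begin{itemize}
\item[\textup{(C1)}] $u$ and $\ell$ swap at $t$ and at no other time.
\item[\textup{(C2)}] $u$ and $r$ swap at each of $t-R,\dots,t+R-1$ except $t$ and $t+2a$.
\item[\textup{(C3)}] Before time $t$, the vertex of $\ell$ is not between those of $u$ and $r$. From time $t$ on, the vertex of $r$ is not between those of $u$ and $\ell$.
\end{itemize}
\end{DEF}

In the rest of this section all tracks are in $S(w,G)$. A track $u$ determines an increasing path $(U_\tau)$ of $G$ with $u(t)_i=U_{t+i}$. Let $u,v$ be tracks with paths $U,V$. An index $\tau$ is a \emph{difference} of $u,v$ if $U_\tau$ and $V_\tau$ are both defined and unequal. If $u(t)\ne v(t)$, their order is determined at the difference nearest to $t$, where in a tie the larger index counts as nearer. We say that this difference \emph{decides} the pair at time $t$. The definition of the order gives three facts.
\begin{itemize}
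\item[(D1)] If $\tau$ decides at time $t$, then it decides at every time from $t$ to $\tau$, inclusive, at which both tracks are defined.
\item[(D2)] Suppose that $\tau$ decides at times $t$ and $t+1$. If $\tau\le t$, the tracks swap at $t$ exactly when $B$ divides $t-\tau$. If $\tau>t$, they swap at $t$ exactly when $\tau-t$ is not quiet.
\item[(D3)] If, at some time, two of the pairs formed by three tracks are decided by different indices, then the nearer of these indices decides the third pair.
\end{itemize}

Tracks on a common interval are \emph{separated} if all their centres at each time are smaller than all their centres at the next time. The next lemma identifies rulers. It is the only place where we use the pattern excluded from a base.

\begin{LEM}\label{lem:ruler}
Let $u,v$ be separated tracks on $[t_1,t_2]$, where $t_2\ge t_1+2$, with distinct vertices at each time. Suppose that they do not swap at $t_1$, at $t_2-2$, at $t_2-1$, or at two consecutive times. Then a single index $\tau<t_1$ decides at every time in $[t_1,t_2-2]$.
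\end{LEM}
\begin{proof}
\noindent(1) \emph{If $\tau$ is a difference and $t_1<\tau<t_2$, then the tracks swap at $\tau-1$.}

\smallskip
At time $\tau-1$ the deciding index is $\tau-1$ or $\tau$. If it is $\tau$, then (D2) applies, since $1$ is not quiet. Otherwise the centres differ at both times $\tau-1$ and $\tau$. If there is no swap, then by symmetry and separation we may assume that
\[
U_{\tau-1}<V_{\tau-1}<U_\tau<V_\tau<U_{\tau+1}.
\]
This is impossible in a base, and (1) follows.

\smallskip
Let $\tau$ decide at time $t=t_2-2$. We claim that $\tau<t$. If $\tau\ge t+2$, then $\tau$ decides at times $t$, $t+1$ and $t+2$. One of $\tau-t$ and $\tau-t-1$ is odd, so there is a swap at $t$ or $t+1$, a contradiction. By (1), $t+1$ is not a difference. Finally, if $\tau=t$, then the index deciding at time $t+1$ is $t$ or $t+2$. By (D2) there is a swap at $t$ in the first case and at $t+1$ in the second. This proves the claim.

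By (D1), it remains to show that $\tau<t_1$. Otherwise $\tau$ decides at times $\tau$ and $\tau+1$, so there is a swap at $\tau$. Then $\tau>t_1$, and (1) gives a swap at $\tau-1$ as well, a contradiction.
\end{proof}

\begin{LEM}\label{lem:predict}
Let $u,\ell,r$ be tracks defined at all times in $[t-\rho-1,t+\rho+1]$, and let $d=d_p$. Suppose that
\begin{itemize}
\item the set of differences of $u,\ell$ in $[t-d,t+d+B]$ is $\{t-d\}$, and
\item the set of differences of $u,r$ in $[t-d-B,t+d]$ is $\{t+d\}$.
\end{itemize}
Then $u,\ell,r$ show $w_p$ at $t$ with radius $\rho+1$. Within this interval of times, the three vertices at each time have the same centre, and no edge joins different tracks at consecutive times.
\end{LEM}
\begin{proof}
Let $|x|\le\rho+1=B/2$. At time $t+x$, the index $t-d$ decides $u,\ell$ and the index $t+d$ decides $u,r$. By (D3), the pair $\ell,r$ is decided by $t-d$ if $x<0$, and by $t+d$ if $x\ge0$. Since $u,r$ agree at index $t-d$ and $u,\ell$ agree at index $t+d$, condition (C3) holds.

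Conditions (C1) and (C2) follow from (D2). Indeed, the only multiple of $B$ within $B/2$ of $d$ is $d$, and the only quiet integers within $B/2$ of $d$ are $d$ and $d-2w_p$.

All the deciding indices above have distance at least $1$ and at most $k-1$ from the current time. The lower bound shows that the centres agree. The upper bound shows that no two of the three vertices at one time have a common predecessor, which excludes the stated edges.
\end{proof}

The converse says that the pattern never occurs by accident.

\begin{LEM}\label{lem:read}
Let $u,\ell,r$ be separated tracks that show $a$ at $t$ with radius $\rho$. Then there is $p$ with $w_p=a$ such that, at time $t$, the index $t-d_p$ decides $u,\ell$ and the index $t+d_p$ decides $u,r$.
\end{LEM}
\begin{proof}
We may assume that $t=0$. By (C1) and Lemma~\ref{lem:ruler}, some index $-d<-\rho$ decides $u,\ell$ throughout $[-\rho,\rho-2]$. These tracks swap at $0$, so $d$ is a positive multiple of $B$. By (C1) and (C3), the tracks $r,\ell$ keep the same order throughout $[-\rho,-1]$. By Lemma~\ref{lem:ruler} again, some index $\tau<-\rho$ decides $r,\ell$ throughout $[-\rho,-3]$.

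Let $e$ decide $u,r$ at time $-3$. Neither $u,\ell$ nor $r,\ell$ has a difference in $[-\rho,-3]$, so $e$ is not in this interval. If $e<-\rho$, then by (D1) and (D2) the tracks $u,r$ cannot swap at both $-5$ and $-4$, contrary to (C2). Hence $e>-3$.

At time $-3$, the index $e$ does not decide $r,\ell$. By (D3), the index $-d$ is therefore nearer than $e$, that is, $d-3<e+3$. So $e\ge d-5\ge B-5>\rho$, and by (D1) the index $e$ decides $u,r$ throughout $[-3,\rho]$.

By (C2) and (C3), the tracks $r,\ell$ swap at $1$. If $-d$ decided this pair at time $2$, then (D1) and (D2) would imply that $B$ divides $d+1$, which is false. By (D3), the index $e$ is therefore nearer than $-d$ at time $2$, so $e\le d+4$.

Finally, $u,r$ do not swap at $0$ or at $2a$, so both $e$ and $e-2a$ are quiet. They differ by at most $2s$, and hence $e=d_p$ and $a=w_p$ for some $p$. Now $d$ and $e$ are multiples of $B$ with $|d-e|\le5$, so $d=e$. This completes the proof.
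\end{proof}

\section{Proof of Theorem~\ref{thm:words}}\label{sec:proof}

We need the following case of a result in~\cite{crew}.

\begin{THM}[Crew, Fan, Koerts, Moore and Spirkl~\cite{crew}]\label{thm:crew}
There are integers $K_0$ and $n_0$ such that every tournament with clique number greater than $K_0$ has a subtournament with at most $n_0$ vertices and clique number at least three.
\end{THM}

\noindent{\bf Construction of $\cH_0$.}
Take one copy of each tournament that has at most $\max\{n_0,\,80(4B+1)\}$ vertices and is not contained in $T(S(w,G))$ for any complete word $w$ and base $G$. This finite set depends only on $\Sigma$. By (S1) and Theorem~\ref{thm:crew}, every $\cH_0$-free tournament has clique number at most $K_0$.

\medskip
\noindent{\bf Construction of $\cW(a,b,n)$.}
Consider the celled graphs $X$ with the following properties.
\begin{itemize}
\item $X$ consists of four vertex-disjoint tracks and has no other edges. The tracks $u$ and $\ell$ are defined on $[-\rho,nB+\rho]$, the track $r$ on $[nB-\rho,nB+\rho]$, and the track $r'$ on $[-\rho,\rho]$.
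\item Each cell consists of all the vertices with a given time.
\item $u$ and $\ell$ swap exactly at the multiples of $B$.
\item With radius $\rho$, the tracks $u,\ell,r$ show $a$ at $nB$, and the tracks $u,\ell,r'$ show $b$ at $0$.
\end{itemize}
Such a graph is determined by the side of $u$ on which each of $\ell$, $r$ and $r'$ starts, so there are at most eight. Let $\cW(a,b,n)$ be the set of the tournaments $X^+$. Each has $O(n)$ vertices and can be written down in polynomial time. Each is a forest tournament, since all components of the padded graph are increasing paths.

\medskip
Parts (i) and (ii) of Lemma~\ref{lem:rigid} give the following.

\begin{OBS}\label{obs}
Let $X$ be a celled graph, and embed $X^+$ in $T(S(w,G))$. Then tracks of $X$ are mapped to tracks. Suppose that some tracks are defined on a common interval with at least two times, and that at each of these times their vertices are distinct and lie in one cell. Then on this interval their images are separated, and have the same order at each time as in $X$.
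\end{OBS}

\begin{proof}[Proof of Theorem~\ref{thm:words}\,\textup{(a)}]
Let $w$ be a complete word that obeys $\Phi$. By Proposition~\ref{prop:large}, it suffices to show that $T(S(w,G))$ is $\cH(\Phi)$-free for every base $G$. It is $\cH_0$-free by definition.

Suppose that it contains $X^+\in\cW(a,b,n)$ with $(a,b,n)\in\Phi$. We use the same names for the tracks of $X$ and their images. By Observation~\ref{obs} and Lemma~\ref{lem:ruler}, a single index $\tau$ decides $u,\ell$ at both times $0$ and $nB$. By Lemma~\ref{lem:read}, there are $p,p'$ with
\[
w_p=a,\qquad w_{p'}=b,\qquad \tau=nB-d_p=-d_{p'}.
\]
Hence $p'=p+n$, and $w$ does not obey $\Phi$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}\,\textup{(b)}]
Choose $N\ge3$ such that no word of length $N$ beginning with $\st$ obeys $\Phi$, and put $m=10NB$. Suppose that $\cH(\Phi)$ is not heroic.

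\medskip
\noindent(1) \emph{There are an ordered graph $\Gamma$ with $T(\Gamma)$ $\cH(\Phi)$-free, and an induced subgraph $Z$ of $\Gamma$ with a partition into cells, such that $\chi(Z)>12NB$ and the following holds. For every induced subgraph $X$ of $Z$ with at most $m$ vertices, with cells inherited from $Z$, the tournament $T(\Gamma)$ contains $X^+$.}

\medskip
Let $\mathcal G_K$ be the class of ordered graphs $\Gamma$ such that $\omega(\Gamma)\le K$ and $T(\Gamma)$ is $\cH(\Phi)$-free. By~\eqref{eq:chi}, the class $\mathcal G_{K_0}$ has unbounded chromatic number. Choose $K$ least such that $\mathcal G_K$ has unbounded chromatic number, and let $c$ bound the chromatic number on $\mathcal G_{K-1}$. In a member of $\mathcal G_K$, the neighbourhood of each vertex has chromatic number at most $c$.

Put $q=5(K+1+16mc)$, and take $\Gamma\in\mathcal G_K$ with $\chi(\Gamma)>24qNB$. Greedily split $\Gamma$ into consecutive intervals, each of chromatic number exactly $q$, except that the last may have smaller chromatic number. Colour each interval with colours $1,\dots,q$. Group the vertices by their colour and by the parity of the number of their interval. One of these $2q$ groups induces a graph $Z$ with $\chi(Z)>12NB$. Its cells are its nonempty intersections with the intervals.

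Let $X$ be as in the statement. Between any two consecutive cells of $X$ there is an interval of $\Gamma$ with chromatic number $q$ that is disjoint from $Z$. Split this interval into five intervals, each with chromatic number at least $K+1+16mc$. We choose a cyclic triangle in each of these smaller intervals in turn, with no edges of $\Gamma$ to $X$ or to the triangles chosen before. This is possible because deleting the neighbours of at most $16m$ vertices leaves chromatic number greater than $K$, and such a set is not transitive by~\eqref{eq:chi}. Together with $X$, the chosen triangles induce $X^+$. This proves (1).

\medskip
Suppose that $X$ is an induced subgraph of $Z$ with at most $5(4B+1)$ vertices. By (1) and the definition of $\cH_0$, there is an embedding of $X^+$ in some $T(S(w,G))$. We call it a \emph{model} of $X$. The word $w$ may depend on $X$. Applying Lemma~\ref{lem:rigid}(i) and (S1) to a model of a vertex and two of its later neighbours, we obtain the following.

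\medskip
\noindent(2) \emph{In $Z$, all later neighbours of a vertex lie in one cell.}

\medskip
\noindent(3) \emph{There are tracks in $Z$ as follows.
\begin{itemize}
\item A track $u$ on $[0,2NB]$.
\item For $0\le i<N$, a track $r_i$ on $[2iB,2NB]$ that has the same first vertex as $u$ has at time $2iB$, and differs from $u$ at time $2iB+1$.
\item For $0<j\le N$, a track $\ell_j$ on $[0,2jB]$ that has the same last vertex as $u$ has at time $2jB$, and differs from $u$ at time $2jB-1$.
\end{itemize}}

Put $D=2NB$. The vertices of $Z$ that do not begin an increasing path with $D$ edges can be coloured with $D$ colours, using the length of a longest such path. The same holds for the vertices that do not end one. Let $Z_1$ be induced by the remaining vertices, so that $\chi(Z_1)>4D$.

In $Z_1$, mark for each vertex the edge to its last later neighbour and the edge to its last earlier neighbour, when these exist. The marked edges form a union of two forests, so the unmarked edges form a graph with chromatic number greater than $D$. This graph has an increasing path $u$ with $D$ edges. For each of its edges, the earlier end has another later neighbour in $Z_1$, and the later end has another earlier neighbour in $Z_1$. By the definition of $Z_1$, these neighbours extend to the required tracks. This proves (3).

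\medskip
For $0\le i<j\le N$, the \emph{level} of the pair $(i,j)$ is $j-i$. Call $(i,j)$ \emph{good with letter $a$} if the following hold.
\begin{itemize}
\item The tracks $u,\ell_j,r_i$ show $a$ at $(i+j)B$ with radius $\rho+1$.
\item Within this interval of times, their three vertices at each time lie in one cell, and no edge joins different tracks at consecutive times.
\end{itemize}
The letter is unique by (C2).

Suppose that $X$ includes these three tracks on this interval, and consider a model of $X$. If $(i,j)$ is good, then Lemma~\ref{lem:read} applies to the images by Observation~\ref{obs}. Conversely, if the images satisfy the hypothesis of Lemma~\ref{lem:predict} for some $p$, then $(i,j)$ is good with letter $w_p$, by parts (i) and (iii) of Lemma~\ref{lem:rigid}.

\medskip
\noindent(4) \emph{Every pair of level $1$ is good with letter $\st$, and every pair of level $2$ is good.}

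\medskip
Let $p=j-i\in\{1,2\}$ and $t=(i+j)B$. Take a model of the vertices of $u,\ell_j,r_i$ with times in $[2iB,2jB]$. Its word is complete, so it has at least two letters and $w_1=\st$. By (3), in the model the smallest difference of $u,r_i$ is $2iB+k+1=t+d_p$. Likewise, the largest difference of $u,\ell_j$ is $2jB-k-1=t-d_p$. So Lemma~\ref{lem:predict} applies, which proves (4).

\medskip
\noindent(5) \emph{Let $0<i<j<N$, and suppose that $(i,j)$, $(i-1,j)$ and $(i,j+1)$ are good. Then the last two have the same letter. If this letter is not $\en$, then $(i-1,j+1)$ is good.}

\medskip
Put $t=(i+j)B$. Take a model of all the vertices of $u,\ell_j,\ell_{j+1},r_{i-1},r_i$ with times in $[t-2B,t+2B]$, and work in this model. By Lemma~\ref{lem:read} for $(i,j)$, there is $p$ such that, at time $t$, the index $t-d_p$ decides $u,\ell_j$ and the index $t+d_p$ decides $u,r_i$. Since $d_p\ge B$, it follows from (D1) that $t-d_p$ still decides $u,\ell_j$ at time $t-B$, and that $t+d_p$ still decides $u,r_i$ at time $t+B$.

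Now apply Lemma~\ref{lem:read} to $(i-1,j)$ at time $t-B$ and to $(i,j+1)$ at time $t+B$. In both cases the deciding indices are at distance $d_p-B$ from the current time. Hence $p<M$, and both pairs have letter $w_{p+1}$.

Suppose that $w_{p+1}\ne\en$. Then $p+2\le M$, and we put $d=d_{p+2}=d_p-2B$. At time $t+B$, the pair $u,\ell_{j+1}$ is decided by $t+B-d_{p+1}=t-d$. So it has no other difference in $[t-d,t+d+2B]$. At time $t-B$, the pair $u,r_{i-1}$ is decided by $t-B+d_{p+1}=t+d$. So it has no other difference in $(t-d-2B,t+d]$. Thus Lemma~\ref{lem:predict} applies to $u,\ell_{j+1},r_{i-1}$ at time $t$. This proves (5).

\medskip
By (4), (5) and induction on the level, there is a word $v=v_1\cdots v_h$ with $v_1=\st$ such that every pair of level $p\le h$ is good with letter $v_p$, and either $v_h=\en$ or $h=N$. In either case $v$ does not obey $\Phi$. Choose $(a,b,n)\in\Phi$ and $p$ with $v_p=a$ and $v_{p+n}=b$, and put $t=(2N-p-n)B$.

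The pairs $(N-p',N)$ with $p\le p'\le p+n$ are good. Their time intervals have midpoints $t,t+B,\dots,t+nB$ and radius $B/2$, so consecutive intervals share an endpoint. Let $X$ be induced by
\begin{itemize}
\item $u$ and $\ell_N$ on $[t-\rho,\,t+nB+\rho]$,
\item $r_{N-p}$ on $[t+nB-\rho,\,t+nB+\rho]$, and
\item $r_{N-p-n}$ on $[t-\rho,\,t+\rho]$.
\end{itemize}
After shifting time by $t$, the cells and the orders within them are as in the construction of $\cW(a,b,n)$.

It remains to check that $X$ has no edges outside the tracks. Cells are stable. There is no edge between different tracks at consecutive times, because the pairs are good with radius $\rho+1$ and the last two tracks are at least two times apart. Finally, every vertex of $X$ has a later neighbour in $Z$ that lies in the cell of the next time. By (2), it has no neighbour in any cell after that.

Hence $X^+\in\cW(a,b,n)$. Since $|X|\le m$, statement (1) shows that $T(\Gamma)$ contains $X^+$, a contradiction. This completes the proof.
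\end{proof}

\section{Proofs of Theorems~\ref{thm:nolist} and~\ref{thm:hard}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:nolist}]
Let $\Sigma=\{\st,\en,c\}$ and $m\ge1$, and put
\[
\Phi=\{(\st,\en,n):1\le n\le m\}\cup\{(\st,a,m+1):a\in\Sigma\}.
\]
A word that begins with $\st$ and obeys $\Phi$ has at most $m+1$ letters and is not complete. So $\cH(\Phi)$ is heroic by Theorem~\ref{thm:words}(b). Let $\cH$ be a minimal heroic subset of $\cH(\Phi)$.

For $1\le n\le m$, let $\Phi_n=\Phi\setminus\{(\st,\en,n)\}$. The complete word $\st c^{\,n-1}\en$ obeys $\Phi_n$, so $\cH(\Phi_n)$ is not heroic by Theorem~\ref{thm:words}(a). Hence $\cH$ has a member $H_n\notin\cH(\Phi_n)$. This member lies in $\cW(\st,\en,n)$, and in no $\cW(\st,\en,n')$ with $n'\le m$ and $n'\ne n$. So $H_1,\dots,H_m$ are distinct, and $|\cH|\ge m$.

If a list of $m$ classes characterized the finite heroic sets, then every finite heroic set would have a heroic subset with at most $m$ members. This proves the second assertion.
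\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix a deterministic one-tape Turing machine that halts on all inputs, uses polynomial space, and decides a PSPACE-complete language. We may assume that its initial state is not a halting state.

Given an input, choose a polynomially bounded $n\ge2$ such that each configuration can be written as the symbol $\#$ followed by $n-1$ symbols. Each of these symbols records the content of a tape square, together with the state if the head is there. Let $y_1y_2\cdots$ be the concatenation of the configurations of the run, with the halting configuration repeated forever. Put $y_0=\#$ and $z_p=(y_{p-1},y_p,y_{p+1})$. There is a function $F$, depending only on the machine, such that $y_{p+n}=F(z_p)$ for all $p\ge1$.

Let $\Sigma$ consist of $\st$, $\en$ and all triples of symbols. This alphabet does not depend on the input, so neither does $\cH_0$. Let $\Phi$ consist of the following rules:
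\begin{itemize}
\item $(\st,b,p)$ for $1\le p\le n$ and $b\ne z_p$;
\item $(a,\st,1)$ and $(\en,a,1)$ for all $a\in\Sigma$;
\item $(a,b,1)$ for triples $a,b$ such that the last two entries of $a$ are not the first two entries of $b$;
\item $(a,b,n)$ for triples $a,b$ such that the middle entry of $b$ is not $F(a)$;
\item $(a,b,1)$ for triples $a,b$ such that the middle entry of $a$ carries a halting state;
\item $(a,\en,1)$ for triples $a$ whose middle entry does not carry an accepting state.
\end{itemize}

Suppose that $\st c_1\cdots c_h$ obeys $\Phi$. Then every $c_p$ is a triple, except that $c_h$ may be $\en$. By induction on $p$, using the first, third and fourth kinds of rule, the middle entry of each triple $c_p$ is $y_p$. Let $y_g$ be the first symbol that carries a halting state, so that $g>n$. By the fifth kind of rule, $h\le g+1$. Hence only finitely many words beginning with $\st$ obey $\Phi$.

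If the machine rejects, none of these words is complete, by the last kind of rule. If it accepts, then the complete word $\st z_1\cdots z_g\en$ obeys $\Phi$. By Theorem~\ref{thm:words}, the set $\cH(\Phi)$ is heroic if and only if the machine rejects.

There are $O(n)$ rules, each with third entry at most $n$, so $\cH(\Phi)$ can be computed in polynomial time. Since PSPACE is closed under complementation, this completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AACL}
P. Aboulker, G. Aubian, P. Charbit and R. Lopes.
Clique number of tournaments. arXiv:2310.04265.

\bibitem{AC}
G. Aubian and S. Coulomb.
Clique number of tournaments II. arXiv:2609.07481.

\bibitem{ARU}
M. Axenovich, J. Rollin and T. Ueckerdt.
Chromatic number of ordered graphs with forbidden ordered subgraphs.
\emph{Combinatorica}, 38:1021--1043, 2018.

\bibitem{hero}
E. Berger, K. Choromanski, M. Chudnovsky, J. Fox, M. Loebl, A. Scott, P. Seymour and S. Thomass\'e.
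Tournaments and colouring.
\emph{J. Combin. Theory Ser. B}, 103:1--20, 2013.

\bibitem{BBGR}
B. Blakeley, F. Blanchet-Sadri, J. Gunter and N. Rampersad.
On the complexity of deciding avoidability of sets of partial words.
\emph{Theoret. Comput. Sci.}, 411:4263--4271, 2010.

\bibitem{crew}
L. Crew, X. Fan, H. Koerts, B. Moore and S. Spirkl.
Characterizing large clique number in tournaments. arXiv:2602.09863.

\bibitem{erdos}
P. Erd\H{o}s.
Graph theory and probability.
\emph{Canad. J. Math.}, 11:34--38, 1959.

\bibitem{EH}
P. Erd\H{o}s and A. Hajnal.
On chromatic number of infinite graphs.
In \emph{Theory of Graphs (Tihany, 1966)}, pages 83--98. Academic Press, 1968.

\bibitem{GKL}
L. Gishboliner, A. Kravtsov and X. Li.
Ordered trees with linear off-diagonal Ramsey numbers. arXiv:2610.28299.

\bibitem{gyarfas}
A. Gy\'arf\'as.
On Ramsey covering-numbers.
In \emph{Infinite and Finite Sets}, Vol. II, pages 801--816. North-Holland, 1975.

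\bibitem{HE}
C. C. Harner and R. C. Entringer.
Arc colorings of digraphs.
\emph{J. Combin. Theory Ser. B}, 13:219--225, 1972.

\bibitem{KK}
I. Kim and R. Kim.
Unavoidable subtournaments in tournaments with large chromatic number. arXiv:1804.04787.

\bibitem{NPRV}
J. Ne\v{s}et\v{r}il, H. J. Pr\"omel, V. R\"odl and B. Voigt.
Canonizing ordering theorems for Hales Jewett structures.
\emph{J. Combin. Theory Ser. A}, 40:394--408, 1985.

\bibitem{NSS}
T. Nguyen, A. Scott and P. Seymour.
Some results and problems on tournament structure.
\emph{J. Combin. Theory Ser. B}, 173:146--183, 2025.

\bibitem{sumner}
D. P. Sumner.
Subtrees of a graph and the chromatic number.
In \emph{The Theory and Applications of Graphs}, pages 557--576. Wiley, 1981.

\end{thebibliography}

\end{document}
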